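# A short proof that primitive link groups are cohomologically complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blomer, Linnell and Schick proved that a primitive link group has the same mod $p$ cohomology as its pro-$p$ completion. We give a proof of about one page, by Mayer–Vietoris induction on the number of components. It uses no group presentations, Lie algebras or completed group rings. It applies, at every prime, to every link whose graph of nonzero linking numbers is connected.

## 1. Introduction

Let $L\subset S^3$ be a tame link. Its *exterior* $X$ is the complement of an open tubular neighbourhood of $L$, and its group is $G=\pi_1X$. For a prime $p$, let $\hat G$ be the pro-$p$ completion of $G$. Cohomology of $\hat G$ always means continuous cohomology.

The *linking graph* of $L$ has the components of $L$ as vertices, with an edge between two components when their linking number is a nonzero integer. The link and its group are *primitive* if, for every prime $q$, this graph has a spanning tree whose linking numbers are all prime to $q$.

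**Theorem.** *Suppose that the linking graph of $L$ is connected. Then, for every prime $p$ and every $n$, the canonical map*
$$H^n(\hat G;\mathbb F_p)\longrightarrow H^n(G;\mathbb F_p)$$
*is an isomorphism. The same holds with coefficients in any discrete $\hat G$-module annihilated by $p$.*

A primitive link has a connected linking graph, so this contains the main theorem of Blomer, Linnell and Schick [2].

### Previous work

The proof in [2] starts from Milnor's presentations of the nilpotent quotients of $G$ and Labute's determination of the associated graded Lie ring [8]. It transfers Labute's results to the pro-$p$ setting, proves that the relation module of $\hat G$ is free over $\mathbb Z_p[[\hat G]]$, and applies Brumer's theory of completed group algebras.

The shortest earlier route that I know is the alternative mentioned in the introduction of [2], through *mild* pro-$p$ groups. One again takes Milnor's presentation. The initial forms of its relators are strongly free by the work of Anick [1], and the theory of mild groups [9, 6] then computes the cohomology of $\hat G$. See [10] for an account of these ideas. This route depends on the structure theory of strongly free sequences. Both routes use linking numbers that are nonzero modulo $p$.

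Some hypothesis on $L$ is necessary. The conclusion was asserted for all links in [7, Theorem 1.2.1], but Bridson and Reid showed that homology boundary links give counterexamples [3, Proposition 8.8].

### What is new

The main contribution is the proof. We show that it suffices to find **one** nonzero discrete $\mathbb F_p$-linear $\hat G$-module $M$ with $H^2(X;M)=0$. We then construct $M$ as a tensor product, with one factor for each edge of a spanning tree. Nothing about the structure of $\hat G$ has to be determined.

The proof also gives a stronger statement than [2], since the linking numbers may all be divisible by $p$. I do not know this statement in the literature, although special cases are known. For example, the groups of the $(2,2p^k)$ torus links are treated, as Artin groups, in [4, Proposition 6.2]. Section 5, which is not needed for the Theorem, extends the result to links whose Alexander polynomial is nonzero modulo $p$.

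Two ideas are borrowed. Comparing $G$ with its completion by killing cohomology classes in larger modules goes back to Serre [13, I.2.6, exercises]. Adding one component at a time is a topological counterpart of Schmidt's enlargement of a set of primes [12, Proposition 8.1], and it also underlies Torres's formula [14].

### Background used

Besides elementary algebraic topology, we use two classical facts.

**(A)** The exterior of a non-split link is aspherical (Papakyriakopoulos [11]). Being a compact 3-manifold with nonempty boundary, it is homotopy equivalent to a finite 2-complex.

**(B)** Let $\Gamma$ be a profinite group. In the category of discrete $\mathbb F_p$-linear $\Gamma$-modules, every module $A$ embeds in an injective module $I$ with $H^n(\Gamma;I)=0$ for all $n\ge1$. One takes for $I$ the coinduced module of locally constant functions $\Gamma\to A$; see [13, I.2.5].

Fact (A) is also used in [2]. It holds equally for the non-split counterexamples of Bridson and Reid, and serves here only to identify the cohomology of $G$ with that of $X$.

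## 2. Unipotent modules

Fix a prime $p$. All modules are $\mathbb F_p$-vector spaces with a linear group action. Tensor products are over $\mathbb F_p$, with the diagonal action. A module over the fundamental group of a space is regarded as a local coefficient system on that space and on its subspaces.

Call a module over a group $G$ *unipotent* if it is a union of finite submodules whose composition factors are all the trivial module $\mathbb F_p$. Submodules, quotients, sums, tensor products and pullbacks of unipotent modules are unipotent. A nonzero unipotent module has a nonzero fixed vector.

A subgroup of $GL_m(\mathbb F_p)$ is a $p$-group exactly when it is conjugate to a group of unitriangular matrices. Hence the unipotent $G$-modules are exactly the discrete $\hat G$-modules. Since the image of $G$ is dense in $\hat G$, the two descriptions give the same homomorphisms and the same fixed vectors.

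We will use the following observation three times.

**Lemma 1.** *Let $Y$ be a finite connected complex, and let $A$ and $B$ be $\pi_1Y$-modules with $B$ unipotent. If $H^2(Y;A)=0$, then $H^2(Y;A\otimes B)=0$.*

*Proof.* Since $Y$ is finite, a cellular cocycle takes its values in $A\otimes B_0$ for some finite submodule $B_0\subset B$. So we may assume that $B$ is finite. Then $A\otimes B$ has a finite filtration with all successive quotients isomorphic to $A$. The claim follows by induction from the long exact coefficient sequence. ∎

We also need one explicit module. Let $R\subset\mathbb F_p(t)$ be the ring of rational functions with no pole at $t=1$, and put
$$P=\mathbb F_p(t)/R.$$
The infinite cyclic group $\langle t\rangle$ acts on $P$ by multiplication. The submodules $(t-1)^{-k}R/R$, for $k\geq0$, exhaust $P$, and their successive quotients are the trivial module $\mathbb F_p$. Thus $P$ is nonzero and unipotent. Moreover,
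$$(t^\ell-1)P=P\qquad\text{for every integer }\ell\ne0,\tag{1}$$
because $t^\ell-1$ is a nonzero element of the field $\mathbb F_p(t)$, even when $p$ divides $\ell$.

## 3. Constructing one module

**Proposition 2.** *Let $X$ be the exterior of a link $L$ with connected linking graph. Then $H^2(X;M)=0$ for some nonzero unipotent $\pi_1X$-module $M$.*

*Proof.* We use induction on the number of components. If $L$ is a knot, then $M=\mathbb F_p$ works by Alexander duality.

Otherwise, let $K$ be a leaf of a spanning tree of the linking graph, and let $J$ be its neighbour in the tree. Orient both components and put $\ell=\operatorname{lk}(K,J)\ne0$. The link $L\setminus K$ has a connected linking graph. Its exterior is $X'=X\cup V$, where $V$ is a solid torus with core $K$ and $T=X\cap V$ is its boundary torus.

By induction there is a nonzero unipotent $\pi_1X'$-module $M'$ with $H^2(X';M')=0$. Let $\gamma\in\pi_1X'$ act on $P$ as multiplication by $t^{\operatorname{lk}(\gamma,J)}$, and set
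$$M=M'\otimes P.$$
This is a nonzero unipotent module over $\pi_1X'$, and hence over $\pi_1X$.

Since $H^2(X';M')=0$ and $P$ is unipotent, Lemma 1 gives $H^2(X';M)=0$.

By Poincaré duality on the torus, $H^2(T;P)$ is the space of coinvariants of $\pi_1T$ on $P$. A longitude of $K$ acts as $t^\ell$, so (1) gives $H^2(T;P)=0$. Since $M'$ is unipotent, Lemma 1, with the roles of the factors exchanged, gives $H^2(T;M)=0$.

The Mayer–Vietoris sequence
$$H^2(X';M)\longrightarrow H^2(X;M)\oplus H^2(V;M)\longrightarrow H^2(T;M)$$
now shows that $H^2(X;M)=0$. ∎

## 4. One module suffices

**Proposition 3.** *Let $G$ be a group with a finite classifying complex of dimension at most $2$. Suppose that $H^2(G;M)=0$ for some nonzero unipotent module $M$. Then the canonical map $H^n(\hat G;A)\to H^n(G;A)$ is an isomorphism for every unipotent module $A$ and every $n$.*

*Proof.* Let $I$ be injective in the category of unipotent modules. We first show that $H^n(G;I)=0$ for all $n\ge1$. For $n\ge3$ this follows from the dimension hypothesis.

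*Degree 2.* Choose a nonzero fixed vector $m\in M$. The embedding $I\to M\otimes I$, $x\mapsto m\otimes x$, splits because $I$ is injective and $M\otimes I$ is unipotent. So $H^2(G;I)$ is a direct summand of $H^2(G;M\otimes I)$, which vanishes by Lemma 1.

*Degree 1.* A class in $H^1(G;I)$ is represented by an extension of $G$-modules
$$0\to I\to E\to\mathbb F_p\to0.$$
Let $e\in E$ lift $1$. As $g$ runs through a finite generating set of $G$, the elements $ge-e$ lie in a finite submodule $B\subset I$. Then $B+\mathbb F_pe$ is a finite unipotent submodule of $E$, and together with $I$ it spans $E$. Hence $E$ is unipotent, and the extension splits because $I$ is injective.

Now let $A$ be unipotent. By (B), there is an exact sequence $0\to A\to I\to A'\to0$ of unipotent modules in which $I$ is injective and has no higher cohomology over $\hat G$. We have just shown that it has none over $G$ either. So for both $\Gamma=\hat G$ and $\Gamma=G$, the connecting homomorphisms give
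$$H^1(\Gamma;A)\cong\operatorname{coker}\bigl(I^\Gamma\to (A')^\Gamma\bigr),\qquad H^{n+1}(\Gamma;A)\cong H^n(\Gamma;A')\quad(n\ge1).$$
The canonical map commutes with connecting homomorphisms and is the identity in degree $0$. By induction on $n$, it is an isomorphism in every degree, for all $A$. ∎

**Proof of the Theorem.** Components on opposite sides of a splitting sphere have linking number zero. Since the linking graph is connected, $L$ is therefore non-split. By (A), $G$ has a finite classifying complex of dimension at most $2$, homotopy equivalent to $X$. Proposition 2 provides a nonzero unipotent module $M$ with $H^2(G;M)=H^2(X;M)=0$. Now apply Proposition 3. ∎

## 5. A complement: the Alexander polynomial

Proposition 3 also applies to many links whose linking numbers vanish.

**Corollary 4.** *Let $L$ have $d\ge2$ components. Suppose that its Alexander polynomial $\Delta_L\in\mathbb Z[t_1^{\pm1},\dots,t_d^{\pm1}]$ is nonzero modulo $p$. Then the conclusion of the Theorem holds for $L$ at the prime $p$.*

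*Proof.* Split links have $\Delta_L=0$, so $L$ is non-split and (A) applies. Since $\chi(X)=0$, the exterior is homotopy equivalent to a 2-complex with one vertex, $r+1$ edges and $r$ faces, for some $r$. Let $D$ be its $r\times(r+1)$ Alexander matrix, that is, the abelianized matrix of Fox derivatives of the relators.

We use the classical fact that the $r\times r$ minors of $D$ generate the ideal $\Delta_L\cdot(t_1-1,\dots,t_d-1)$; see [5, 14]. It shows that some minor is nonzero modulo $p$. This minor stays nonzero under the substitution $t_i\mapsto t^{N^i}$ for large $N$, since its distinct monomials stay distinct. The resulting matrix defines a surjection $\mathbb F_p(t)^{r+1}\to\mathbb F_p(t)^r$. Its entries lie in $R$, so it induces a surjection $P^{r+1}\to P^r$.

Let $G$ act on $P$ through its abelianization, with the $i$-th meridian acting as $t^{N^i}$. The last surjection is then the cellular coboundary from degree $1$ to degree $2$. Hence $H^2(G;P)=0$, and Proposition 3 applies with $M=P$. ∎

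For example, the Whitehead link and the Borromean rings have Alexander polynomial $\prod_i(t_i-1)$, up to a unit. Corollary 4 therefore applies to them at every prime.

## References

1. D. Anick, *Inert sets and the Lie algebra associated to a group*, J. Algebra 111 (1987), 154–165.
2. I. Blomer, P. A. Linnell and T. Schick, *Galois cohomology of completed link groups*, Proc. Amer. Math. Soc. 136 (2008), 3449–3459; arXiv:0708.3727.
3. M. R. Bridson and A. W. Reid, *Nilpotent completions of groups, Grothendieck pairs, and four problems of Baumslag*, arXiv:1211.0493.
4. M. Escartín Ferrer, G. Leoni and C. Martínez Pérez, *Cohomology rings and $p$-local behavior of even Artin groups*, arXiv:2606.30558.
5. R. H. Fox, *Free differential calculus. II*, Ann. of Math. 59 (1954), 196–210.
6. J. Gärtner, *Higher Massey products in the cohomology of mild pro-$p$-groups*, arXiv:1212.2118.
7. J. Hillman, D. Matei and M. Morishita, *Pro-$p$ link groups and $p$-homology groups*, arXiv:math/0505433.
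8. J. Labute, *The Lie algebra associated to the lower central series of a link group and Murasugi's conjecture*, Proc. Amer. Math. Soc. 109 (1990), 951–956.
9. J. Labute, *Mild pro-$p$-groups and Galois groups of $p$-extensions of $\mathbb Q$*, J. Reine Angew. Math. 596 (2006), 155–182.
10. J. Labute, *The genesis of a theorem*, arXiv:2406.08233.
11. C. D. Papakyriakopoulos, *On Dehn's lemma and the asphericity of knots*, Ann. of Math. 66 (1957), 1–26.
12. A. Schmidt, *Rings of integers of type $K(\pi,1)$*, Doc. Math. 12 (2007), 441–471; arXiv:0705.3372.
13. J.-P. Serre, *Galois Cohomology*, Springer, 1997.
14. G. Torres, *On the Alexander polynomial*, Ann. of Math. 57 (1953), 57–89.
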